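\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\large\bf Zeros of the Derivatives of the Riemann Zeta Function\\ Very Close to the Critical Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the proportion of zeros of $\zeta^{(k)}$ at height $T$ that lie within $\nu/\log T$ of the critical line, as $\nu\downarrow0$. On the Riemann hypothesis alone, we bound it from above and from below in terms of clusters of $k+1$ zeros of $\zeta$. It follows that the relation between zeros of $\zeta'$ and small gaps conjectured by Radziwi{\l}{\l} holds exactly when the gap distribution is doubling. Assuming also the pair correlation conjecture, we show that the proportion for $\zeta'$ has exact order $\nu^{3/2}$, and that the random matrix prediction $\frac{8}{9\pi}\nu^{3/2}$ holds if and only if close triples of zeros are rarer than close pairs. Under the GUE hypothesis we prove this prediction, together with an asymptotic formula $c_k\nu^{k(k+2)/2}$, with an explicit constant, for every derivative. The proofs combine Appell polynomials with the classical inequalities for the Hilbert transform.

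\medskip\noindent
\textbf{Keywords:} Riemann zeta function, zeros of derivatives, pair correlation, Appell polynomials, Hilbert transform

\smallskip\noindent
\textbf{2020 Mathematics Subject Classification.} 11M26, 11M50, 42A50
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Interest in the zeros of $\zeta'$ goes back to Speiser \cite{Speiser}, who proved that the Riemann hypothesis (RH) is equivalent to the absence of such zeros in $0<\Re s<1/2$. Their distribution is one of the main motivations for the non-integer moments of derivatives studied by Simm and Wei \cite{SW}: the mean of $\log|\zeta'(\sigma+\ii t)|$ counts the zeros to the right of $\sigma$. Najnudel and Wei \cite{NW} have determined these moments on every fixed line $\sigma>1/2$, under the Lindel\"of hypothesis, by means of a random Euler product. A fixed line, however, detects only a vanishing proportion of the zeros. The natural scale is $1/\log T$, and the zeros that are very near the line on this scale are not described by the Euler product. They are the subject of this paper.

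We assume RH throughout; a proof was recently announced in \cite{Alp}. Let $\gamma_n$ be the ordinates of the zeros of $\zeta$, in nondecreasing order and with multiplicity. Put $L=\log T$ and $N=TL/2\pi$. For $k\ge1$ define
\begin{align*}
M_k(T,\nu)&=\frac1N\,\#\{\beta+\ii\gamma:\ \zeta^{(k)}(\beta+\ii\gamma)=0,\ T<\gamma\le2T,\ (\beta-\tfrac12)L\le\nu\},\\
m_k(T,\eps)&=\frac1N\,\#\{n:\ T<\gamma_n\le2T,\ (\gamma_{n+k}-\gamma_n)L\le\eps\},
\end{align*}
where zeros are counted with multiplicity. Each of $\zeta$ and $\zeta^{(k)}$ has $(1+o(1))N$ zeros with ordinate in $(T,2T]$; see \cite{Berndt}. We write $\overline M_k(\nu)$ and $\overline m_k(\eps)$ for the upper limits as $T\to\infty$. A relation stated for $M_k(\nu)$ or $m_k(\eps)$, without a bar, is asserted for both the upper and the lower limit.

The work of Mezzadri \cite{Mez} and of Due\~nez, Farmer, Froehlich, Hughes, Mezzadri and Phan \cite{DFFHMP} on random unitary matrices leads to the following prediction.

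\begin{con}\label{con:main}
One has $M_1(\nu)\sim\dfrac{8}{9\pi}\,\nu^{3/2}$ as $\nu\downarrow0$.
\end{con}

The reason is that an isolated gap of length $\eps/L$ creates a zero of $\zeta'$ at distance about $\eps^2/(16L)$ from the line. The difficulty lies in the converse. A zero of $\zeta'$ can also be pushed towards the line by many zeros of $\zeta$ acting together, none of which form a close pair; see \cite{FK}. So Conjecture~\ref{con:main} does not follow directly from the conjectured gap distribution.

Soundararajan \cite{Sound} conjectured that $\liminf(\beta'-\frac12)\log\gamma'=0$, over the zeros $\beta'+\ii\gamma'$ of $\zeta'$, if and only if $\zeta$ has arbitrarily small normalized gaps. Zhang \cite{Zhang} proved the ``if'' part; see also \cite{GY,Ki}. Farmer and Ki \cite{FK} proposed a version for densities. The closest earlier result is that of Radziwi{\l}{\l} \cite{Rad}. Working with lower densities, he showed that $M_1(\eps^2)$ and $m_1(\eps)$ agree up to factors $\eps^{\pm\delta}$, provided that they are bounded below by a power of $\eps$. On the pair correlation conjecture, this places the lower density of zeros of $\zeta'$ between $\nu^{3/2+\delta}$ and $\nu^{3/2-\delta}$. He conjectured that in fact
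\begin{equation}\label{eq:rad}
M_1(\eps^2)\asymp m_1(\eps).
\end{equation}
Ge \cite{Ge} proved the lower bound for $M_1$ in \eqref{eq:rad}. We supply a matching upper bound, valid for every derivative and precise enough to give asymptotic formulas.

\subsection{Main results}

For $n\ge2$, let $\mathrm{GUE}_n$ be the following statement. For every bounded Jordan measurable set $B\subset\mathbb R^{n-1}$, the number of $n$-tuples of distinct indices $(j_1,\dots,j_n)$, with ordinates in $(T,2T]$ and with $\big((\gamma_{j_i}-\gamma_{j_1})L/2\pi\big)_{2\le i\le n}\in B$, is
\[
N\int_B\det\Big(\frac{\sin\pi(y_i-y_j)}{\pi(y_i-y_j)}\Big)_{i,j\le n}\,\d y_2\cdots\d y_n+o(N),\qquad y_1=0.
\]
Thus $\mathrm{GUE}_2$ is Montgomery's pair correlation conjecture \cite{Mont}. Our first result is proved in Subsection~\ref{sec:proofGUE}.

\begin{thm}\label{thm:GUE}
Let $k\ge1$ and $d=k(k+2)$. Assume RH, $\mathrm{GUE}_{k+1}$ and $\mathrm{GUE}_{k+2}$. Then $M_k(\nu)\sim c_k\nu^{d/2}$ as $\nu\downarrow0$, where
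\begin{equation}\label{eq:ck}
c_k=\frac{\sqrt{k+1}\,(2k+2)^{d/2}}{(2\pi)^{k/2}\,\Gamma(1+d/2)}\cdot
\frac{\big(\prod_{j=0}^{k}j!\big)^3}{\prod_{j=0}^{2k+1}j!}.
\end{equation}
In particular $c_1=8/(9\pi)$ and $c_2=\sqrt3/(160\pi)$, and the pair and triple correlation conjectures imply Conjecture~\ref{con:main}.
\end{thm}

The next theorem, proved in Section~\ref{sec:PCC}, describes what pair correlation gives on its own, and what has to be added to it.

\begin{thm}\label{thm:PCC}
Assume RH and $\mathrm{GUE}_2$. Then, as $\nu\downarrow0$,
\[
M_1(\nu)\asymp\nu^{3/2}\qquad\text{and}\qquad
\limsup_{\nu\downarrow0}\frac{\overline M_1(\nu)}{\nu^{3/2}}\ge\frac8{9\pi}.
\]
Moreover, Conjecture~\ref{con:main} holds if and only if $\overline m_2(\eps)=o(\eps^3)$ as $\eps\downarrow0$.
\end{thm}

Both theorems rest on a comparison that needs no hypothesis on the spacing of the zeros. For $r\ge1$ and $p\ge1$, put
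\[
W_{r,p}(\eps)=\sum_{T/4<\gamma_n\le4T}\min\Big\{1,\Big(\frac{\eps}{(\gamma_{n+r}-\gamma_n)L}\Big)^p\Big\}.
\]
This counts clusters of $r+1$ zeros of diameter $\eps/L$, and gives wider clusters a weight that decays as fast as we please.

\begin{thm}\label{thm:compare}
Assume RH, and let $k\ge1$. There exist $\eps_0>0$ and $T_0$, depending only on $k$, such that for $0<\eps\le\eps_0$, $T\ge T_0$ and $p\ge1$,
\begin{align}
N\,M_k(T,\eps^2)&\ll_{k,p}W_{k,p}(\eps),\label{eq:upper}\\
N\,M_k(T,k\eps^2/8)&\ge\#\{n:\ T+1<\gamma_n\le2T-1,\ (\gamma_{n+k}-\gamma_n)L\le\eps\}.\label{eq:lower}
\end{align}
\end{thm}

For $k=1$, the bound \eqref{eq:lower} is essentially the result of Ge. The main new point is \eqref{eq:upper}. Call a function $\mu$ on $(0,\infty)$ \emph{doubling} if it is positive and $\mu(2\eps)\ll\mu(\eps)$.

\begin{cor}\label{cor:rad}
Assume RH. If one of $\overline M_k$ and $\overline m_k$ is doubling, then so is the other, and
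\[
\overline M_k(\eps^2)\asymp\overline m_k(\eps)\qquad(\eps\downarrow0).
\]
Conversely, if $\overline m_1$ is positive and this relation holds for $k=1$, then $\overline m_1$ is doubling.
\end{cor}

This proves \eqref{eq:rad}, for upper densities, whenever either side is comparable to a power of $\eps$. It also shows that doubling is precisely the condition under which the relation holds.

Some assumption on the spacing is unavoidable in Theorems~\ref{thm:GUE} and~\ref{thm:PCC}. Indeed, by Corollary~\ref{cor:rad}, Conjecture~\ref{con:main} implies $\overline m_1(\eps)\asymp\eps^3$, and hence that almost all zeros of $\zeta$ are simple. Our results concern counts of zeros, and they do not settle Soundararajan's conjecture on the limit inferior.

\subsection{Individual zeros via Appell polynomials}

Let $f$ be the Riemann $\xi$-function on the critical line, rescaled by $L$. Up to a nonvanishing factor, the value of $\zeta^{(k)}$ at the point $x$ of the line is the value at $t=-\ii/2$ of
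\[
\sum_{m=0}^k\binom km f^{(m)}(x)\,t^{k-m}.
\]
On RH this polynomial has only real roots. In Section~\ref{sec:local} we use this to show that a zero of $\zeta^{(k)}$ at distance $\eps^2/L$ from the line forces $f$ to vanish approximately to order $k+1$, on the scale $\eps$.

\subsection{Distant zeros via the Hilbert transform}

Such approximate vanishing has two possible causes. Either $f$ has $k+1$ zeros nearby, or the other zeros make a contribution of size $1/\eps$ to $f'/f$. To control the second cause, we move each zero of $f$ off the real axis by the diameter of the smallest cluster that contains it. The resulting sum of partial fractions can be estimated by the theorems of Kolmogorov and M.~Riesz. This is done in Section~\ref{sec:compare}. The device is an adaptation of the Marcinkiewicz integral \cite{Stein,FS}, and the estimate may be viewed as an $L^p$ relative of the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV}.

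\section{Local analysis via Appell polynomials}\label{sec:local}

In this section we relate individual zeros of $\zeta^{(k)}$ to the behaviour of $\xi$ on the critical line. From now on $k$ is fixed, $T$ is large, and implied constants may depend on $k$.

\subsection{Normalization}

Index all the ordinates by $n\in\mathbb Z$, and set
\[
x_n=L\gamma_n,\qquad s=\frac12+\frac{\ii z}L,\qquad f(z)=\xi(s)=f(0)\prod_{x_n>0}\Big(1-\frac{z^2}{x_n^2}\Big).
\]
A zero $\beta+\ii\gamma$ of $\zeta^{(k)}$ corresponds to $z=x-\ii\nu$. We call $x=L\gamma$ its \emph{position} and $\nu=L(\beta-\frac12)$ its \emph{depth}. Throughout this section, positions lie in $\mathcal X=[\frac34LT,\frac52LT]$.

The function $f$ is a locally uniform limit of polynomials with real roots. Hence each derivative $F$ of $f$ has only real zeros $u$. Since $F$ is even or odd and of order one, $F'/F(z)=\sum_u(z-u)^{-1}$, where $u$ and $-u$ are summed together. In particular, $F'$ has exactly one zero strictly between consecutive distinct zeros of $F$, and that zero is simple.

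Write $\zeta(s)=f(z)\,\omega(z)$. By Stirling's formula, $\omega'/\omega=-\ii/2+O(1/L)$ within bounded distance of $\mathcal X$. So there $(\ii/L)^j\zeta^{(j)}(s)=\omega(z)E_j(z)$ for $j\le k+1$, with
\begin{equation}\label{eq:E}
E_j(z)=f^{(j)}(z)+\sum_{m<j}\binom jm\Big(\big(-\tfrac\ii2\big)^{j-m}+O(1/L)\Big)f^{(m)}(z).
\end{equation}

Levinson and Montgomery \cite{LM} proved on RH that $\zeta^{(k)}$ has only finitely many non-real zeros in $\Re s<1/2$. Thus all depths are nonnegative. We also use the usual local partial fraction formula. It follows from \cite[\S3.9, Lemma $\alpha$]{Tit} and Jensen's formula, because $\zeta^{(k)}$ grows polynomially in vertical strips and is $\gg1$ on a fixed vertical line far to the right. Taking real parts in it gives, for $x\in\mathcal X$ with $E_k(x)\ne0$,
\begin{equation}\label{eq:pf}
-\frac1L\Re\frac{\zeta^{(k+1)}}{\zeta^{(k)}}\Big(\frac12+\frac{\ii x}L\Big)
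=\sum\frac{\nu'}{(x-x')^2+\nu'^2}+O(1).
\end{equation}
The sum is over the zeros $x'-\ii\nu'$ of $\zeta^{(k)}$ within distance $L$ of $x$, and its terms are nonnegative.

\subsection{Approximate vanishing above a shallow zero}

For $x\in\mathcal X$, put $a_m=f^{(m)}(x)$ and
\[
A_j(t)=\sum_{m=0}^j\binom jm a_m t^{j-m}=f\Big(x+\frac{\d}{\d t}\Big)t^j,
\qquad\text{so that}\qquad A_{j+1}'=(j+1)A_j.
\]
Each operator $\frac{\d}{\d t}+c$ with $c$ real preserves real-rootedness. By Hurwitz's theorem, $A_j$ is therefore either zero or has only real roots; this classical fact is due to Jensen. For real $t$ we have $|{-\ii/2}-t|\ge(1+|t|)/3$. Factoring $A_j$, we get $|A_j(-\ii/2)|\asymp\sum_{m\le j}|a_m|$. Hence \eqref{eq:E} gives
\begin{equation}\label{eq:EA}
E_j(x)=A_j(-\ii/2)\big(1+O(1/L)\big),\qquad j\le k+1.
\end{equation}
In particular, $E_k(x)=0$ only if $a_0=\dots=a_k=0$.

\begin{lem}\label{lem:vanish}
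Let $\eps$ be sufficiently small. If $\zeta^{(k)}$ has a zero with position $x\in\mathcal X$ and depth at most $\eps^2$, then
\[
|f^{(m)}(x)|\ll\eps^{k+1-m}\,|f^{(k+1)}(x)|,\qquad0\le m\le k.
\]
\end{lem}

\begin{proof}
We may suppose that $a_0,\dots,a_k$ are not all zero. Then $E_k(x)\ne0$, so the depth is positive, and \eqref{eq:pf} gives $|E_{k+1}(x)/E_k(x)|\gg\eps^{-2}$. Let $t_r$ be the roots of $A_{k+1}$. By \eqref{eq:EA},
\[
\sum_r\frac{1/2}{t_r^2+1/4}=\Im\frac{A_{k+1}'}{A_{k+1}}(-\ii/2)\le(k+1)\Big|\frac{A_k}{A_{k+1}}(-\ii/2)\Big|\ll\eps^2.
\]
Thus every root satisfies $|t_r|\gg1/\eps$. Now compare coefficients in $A_{k+1}(t)=a_{k+1}\prod_r(1-t/t_r)$.
\end{proof}

The same polynomials bound the number of shallow zeros near a given interval. Let $n(I)$ be the number of indices $j$ with $x_j\in I$.

\begin{lem}\label{lem:count}
Let $I\subset\mathcal X$ be a closed interval of length $\ell\le1$. The number of zeros of $\zeta^{(k)}$ with position in $I$ and depth at most $\ell$ is $O(1+n(I))$.
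\end{lem}

\begin{proof}
A zero of depth zero is a zero of $\zeta$ of some order $m>k$, and it is counted $m-k$ times. So there are at most $n(I)$ of these. Each of the other zeros contributes at least $\arctan\frac12$ to the integral over $I$ of the sum in \eqref{eq:pf}.

The integral of the left side of \eqref{eq:pf} is minus the total increment of $\arg(\omega E_k)$ over the at most $n(I)+1$ subintervals on which $f\ne0$. On each of them $\arg\omega$ changes by $O(1)$, and
\[
E_k(x)=f(x)\prod_{r=1}^k\big(-\tfrac\ii2-t_r(x)\big)\cdot\big(1+O(1/L)\big),
\]
where $t_1(x)\le\dots\le t_k(x)$ are the roots of $A_k$. Each factor of the product is continuous and stays in the lower half-plane. So the increment on each subinterval is $O(1)$.
\end{proof}

\subsection{Construction of shallow zeros}

Let $F=f^{(k-1)}$. By interlacing, we can index its zeros in nondecreasing order so that $x_n\le u_n\le x_{n+k-1}$. If $u_n<u_{n+1}$, let $\lambda_n$ be the zero of $F'$ between them, and put
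\[
S_n=\sum_j\frac1{(\lambda_n-u_j)^2}=-\frac{F''(\lambda_n)}{F(\lambda_n)}.
\]
If $u_n=u_{n+1}$, put $\lambda_n=u_n$ and $S_n=\infty$. In both cases,
\begin{equation}\label{eq:Slower}
\lambda_n\in[x_n,x_{n+k}],\qquad S_n\ge\frac8{(x_{n+k}-x_n)^2}.
\end{equation}
For $k=1$, the next lemma is a variant of arguments in \cite{Zhang,DFFHMP,Ge}.

\begin{lem}\label{lem:construct}
There is a constant $S_0$ with the following property. To each $n$ with $\lambda_n\in\mathcal X$ and $S_n\ge S_0$ one can attach a zero of $\zeta^{(k)}$ with position $\lambda_n+O(1/S_n)$ and depth
\[
\frac{k}{2S_n}\Big(1+O\big(S_n^{-1/2}+L^{-1}\big)\Big).
\]
No zero is used more often than its multiplicity.
\end{lem}

\begin{proof}
A zero of $F$ of order $r\ge2$ is a zero of $f$ of order $r+k-1$, and hence a zero of $\zeta^{(k)}$ of order $r-1$. This accounts for the indices with $S_n=\infty$.

Now let $S=S_n<\infty$ and $x=\lambda=\lambda_n$, so that $a_k=0$ and $a_{k+1}=-Sa_{k-1}\ne0$. The three lowest coefficients of $A_{k+1}$ show that its roots satisfy $\sum_rt_r^{-2}=k(k+1)/S$. Comparing coefficients as in Lemma~\ref{lem:vanish}, we find that $a_m\ll S^{-1/2}|a_{k-1}|$ for $m\le k-2$.

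Every $u_j$ is at distance at least $S^{-1/2}$ from $\lambda$. On the disc $|z-\lambda|\le k/S$ we therefore have
\[
\frac{F'}{F}(z)=-(z-\lambda)\sum_j\frac1{(z-u_j)(\lambda-u_j)}=-S(z-\lambda)\big(1+O(S^{-1/2})\big).
\]
Integration gives $F(z)=a_{k-1}(1+O(1/S))$, and then $f^{(m)}(z)\ll S^{-1/2}|a_{k-1}|$ for $m\le k-2$. By \eqref{eq:E},
\[
E_k(z)/a_{k-1}=-S(z-\lambda)-\ii k/2+O(S^{-1/2}+L^{-1}).
\]
Rouch\'e's theorem produces the required zero. Its position lies in $(u_n,u_{n+1})$, so different indices give different zeros.
\end{proof}

\section{Comparison with clusters via the Hilbert transform}\label{sec:compare}

We now show that, outside a small exceptional set, $f$ is locally the product of a polynomial of low degree and a slowly varying function. We then deduce Theorem~\ref{thm:compare} and Corollary~\ref{cor:rad}.

\subsection{Regular intervals}

Let $r\in\{k,k+1\}$ and $0<\ell\le1$. We consider the intervals $I=[a\ell,(a+1)\ell]$, $a\in\mathbb Z$, that meet $[LT,2LT]$. If $c$ is the midpoint of $I$, set
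\[
\mathcal A(I)=\{j:|x_j-c|\le4\ell\},\qquad P(z)=\prod_{j\in\mathcal A(I)}(z-x_j),\qquad g=f/P.
\]
We call $I$ \emph{$r$-regular} if
\[
\deg P\le r\qquad\text{and}\qquad|g'/g(z)|\le b/\ell\quad\text{for }|z-c|\le2\ell.
\]
Here $b$ is a constant, depending only on $k$, which is fixed in the next proof.

\begin{prop}\label{prop:irregular}
For every $p\ge1$,
\[
\sum_{I\text{ not $r$-regular}}\big(1+n(I)\big)\ll_pW_{r,p}(\ell).
\]
\end{prop}

\begin{proof}
Let $\mathcal J=\{j:T/2<\gamma_j\le3T\}$, and put
\[
\delta_j=\min_{j-r\le n\le j}(x_{n+r}-x_n).
\]
The definition has the following consequence:
\begin{equation}\label{eq:sparse}
\text{an interval of length less than $\delta_j$ that contains $x_j$ contains at most $r$ zeros of $f$.}
\end{equation}
Let $\mathcal J_1$ be the set of $j\in\mathcal J$ with $\delta_j\le8\ell$, and let $\mathcal J_2=\mathcal J\setminus\mathcal J_1$. Then
\begin{equation}\label{eq:W}
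\#\mathcal J_1+\sum_{j\in\mathcal J_2}(\ell/\delta_j)^p\ll_pW_{r,p}(\ell).
\end{equation}
If $\deg P>r$, then $\mathcal A(I)\subset\mathcal J_1$ and $1+n(I)\le2\,\#\mathcal A(I)$. Each index belongs to at most nine of the sets $\mathcal A(I)$, so these intervals contribute $O(\#\mathcal J_1)$. For the other intervals $1+n(I)\le r+1$, and it is enough to count those that are not regular.

Put $y_j=\max(\ell,\delta_j)$ and, for real $x$,
\[
G(x)=\sum_{j\in\mathcal J}\frac1{x-x_j+\ii y_j},\qquad
-\Im G(x)=\sum_{j\in\mathcal J}\frac{y_j}{|x-x_j+\ii y_j|^2}.
\]
Suppose that $\deg P\le r$, $x\in I$ and $|z-c|\le2\ell$. We claim that
\begin{equation}\label{eq:gG}
|g'/g(z)|\le C\big(|G(x)|+1/\ell\big),
\end{equation}
where $C$ depends only on $k$. To see this, compare $g'/g(z)=\sum_{j\notin\mathcal A(I)}(z-x_j)^{-1}$ with $G(x)$ term by term, and write $d_j=|x_j-c|$.
\begin{itemize}
\item The indices $j\notin\mathcal J$ contribute $O(1)$ to $g'/g$. Indeed, there are $O(TL)$ of them with $|\gamma_j|\le4T$, and each contributes $O(1/TL)$. The rest, taken in symmetric pairs, contribute $\ll TL\sum_{\gamma_j>4T}x_j^{-2}\ll1$.
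\item The at most $r$ indices in $\mathcal A(I)$ contribute $O(1/\ell)$ to $G(x)$.
\item There are at most $r$ indices $j\in\mathcal J\setminus\mathcal A(I)$ with $y_j>3d_j$. For these $y_j=\delta_j$, and we may apply \eqref{eq:sparse} to $[c-d_j,c+d_j]$ with the largest such $d_j$. They contribute $O(1/\ell)$ to both sums.
\item For every other $j\in\mathcal J$ we have $|z-x_j|\ge d_j/2$ and $|x-x_j+\ii y_j|\le5d_j$. Since $\ell\le y_j$,
\[
\Big|\frac1{z-x_j}-\frac1{x-x_j+\ii y_j}\Big|\le\frac{40\,y_j}{|x-x_j+\ii y_j|^2}.
\]
The sum of these differences is at most $40|G(x)|$.
\end{itemize}
This proves \eqref{eq:gG}. Take $b=2C$. If $\deg P\le r$ and $I$ is not regular, then $|G|>1/\ell$ throughout $I$. So the number of such intervals is at most $\ell^{-1}\operatorname{meas}\{|G|>1/\ell\}$.

Write $G=G_1+G_2$ according to $\mathcal J=\mathcal J_1\cup\mathcal J_2$, and let $U_i=-\Im G_i$. Then $\Re G_i$ is the Hilbert transform of $U_i$. Since $\|U_1\|_1=\pi\,\#\mathcal J_1$, Kolmogorov's weak type $(1,1)$ inequality gives
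\begin{equation}\label{eq:G1}
\operatorname{meas}\{|G_1|>1/(2\ell)\}\ll\ell\,\#\mathcal J_1.
\end{equation}

For $j\in\mathcal J_2$ let $J_j=[x_j-\delta_j/3,\,x_j+\delta_j/3]$. No point $x$ lies in more than $r$ of these intervals, as we see by applying \eqref{eq:sparse} to $[x-\delta_j/3,x+\delta_j/3]$ with the largest $\delta_j$ involved. Let $q=p+1$, let $h\ge0$ with $\|h\|_{q'}=1$, and let $h^*$ be its Hardy--Littlewood maximal function. The Poisson integral of $h$ at $x_j+\ii\delta_j$ is $\ll\inf_{J_j}h^*$. By H\"older's inequality and the maximal theorem,
\[
\int U_2h\ll\int h^*\sum_{j\in\mathcal J_2}\delta_j^{-1}\mathbf 1_{J_j}\ll_p\Big(\sum_{j\in\mathcal J_2}\delta_j^{1-q}\Big)^{1/q}.
\]
Duality and the $L^q$-boundedness of the Hilbert transform now give $\|G_2\|_q^q\ll_p\sum_{j\in\mathcal J_2}\delta_j^{-p}$. Hence
\begin{equation}\label{eq:G2}
\operatorname{meas}\{|G_2|>1/(2\ell)\}\ll_p\ell\sum_{j\in\mathcal J_2}(\ell/\delta_j)^p.
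\end{equation}
The proposition follows from \eqref{eq:W}, \eqref{eq:G1} and \eqref{eq:G2}.
\end{proof}

On a regular interval, a shallow zero can only come from a cluster.

\begin{lem}\label{lem:regular}
There are constants $K_0,B\ge1$ with the following property. Let $I$ be $r$-regular, of length $\ell\ge K_0\eps$. Suppose that $\zeta^{(k)}$ has a zero with position $x\in I$ and depth at most $\eps^2$. Then $r=k+1$, and $P$ has $k+1$ roots, all within $B\eps$ of $x$.
\end{lem}

\begin{proof}
Multiply $f$ by a constant so that $g(x)=1$. Then $1/g$ is bounded on $|z-x|\le\ell$, and so $(1/g)^{(m)}(x)\ll\ell^{-m}$ for $m\le k+1$. Applying Leibniz's rule to $P=f/g$ and using Lemma~\ref{lem:vanish}, we obtain
\[
P^{(m)}(x)\ll\eps^{k+1-m}|a_{k+1}|\quad(m\le k),\qquad P^{(k+1)}(x)=a_{k+1}\big(1+O(\eps/\ell)\big).
\]
Here $a_{k+1}\ne0$, since otherwise $f$ would vanish to order at least $k+2>r$ at $x$. For large $K_0$ it follows that $\deg P=k+1$. The bounds on the Taylor coefficients of $P$ at $x$ then confine its roots to $|z-x|\ll\eps$.
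\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare} and Corollary~\ref{cor:rad}}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Take $r=k$ and $\ell=K_0\eps$. By Lemma~\ref{lem:regular}, every zero counted by $M_k(T,\eps^2)$ has its position in an interval that is not $k$-regular. Lemma~\ref{lem:count} and Proposition~\ref{prop:irregular} bound the number of such zeros by $O_p(W_{k,p}(\ell))=O_p(W_{k,p}(\eps))$. This is \eqref{eq:upper}.

If $x_{n+k}-x_n\le\eps$, then $S_n\ge8/\eps^2$ by \eqref{eq:Slower}. Lemma~\ref{lem:construct} attaches to $n$ a zero with position $x_n+O(1)$ and depth at most $k/S_n\le k\eps^2/8$. This gives \eqref{eq:lower}.
\end{proof}

We next pass to upper limits. Split $W_{r,p}$ into four dyadic ranges of height, and split it dyadically according to the size of $\gamma_{n+r}-\gamma_n$. This gives
\begin{equation}\label{eq:Wlimit}
\limsup_{T\to\infty}\frac{W_{r,p}(\eps)}N\ll_p\sum_{a\ge0}2^{-ap}\,\overline m_r(2^a\eps).
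\end{equation}
Consequently, for $\eps\le\eps_0$,
\begin{equation}\label{eq:two}
\overline m_k(\eps)\le\overline M_k(k\eps^2/8),\qquad
\overline M_k(\eps^2)\ll_p\sum_{a\ge0}2^{-ap}\,\overline m_k(2^a\eps).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:rad}]
If $\overline m_k$ is doubling, then \eqref{eq:two} with large $p$ gives $\overline M_k(\eps^2)\asymp\overline m_k(\eps)$. Hence $\overline M_k$ is doubling too.

Suppose that $\overline M_k$ is doubling. By the first inequality in \eqref{eq:two} and the bound $\overline m_k\le1$, there is a constant $D$ such that $\overline m_k(2^a\eps)\ll D^a\,\overline M_k(\eps^2)$ for all $a\ge0$. Choose $p$ with $2^p>2D$. For a sufficiently large fixed $a_0$, the terms $a>a_0$ in the second inequality of \eqref{eq:two} can be absorbed into its left side. Thus $\overline M_k(\eps^2)\ll\overline m_k(2^{a_0}\eps)$. Replacing $\eps$ by $2^{-a_0}\eps$ and using doubling again, we get $\overline M_k(\eps^2)\ll\overline m_k(\eps)$. The reverse inequality is the case $a=0$ above.

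Finally, if the relation holds for $k=1$, then $\overline m_1(2\eps)\le\overline M_1(\eps^2/2)\le\overline M_1(\eps^2)\ll\overline m_1(\eps)$ for small $\eps$.
\end{proof}

\section{The asymptotic formula}

Proposition~\ref{prop:irregular} with $r=k+1$ shows that, if clusters of $k+2$ zeros are rare, then almost all shallow zeros of $\zeta^{(k)}$ come from isolated clusters of $k+1$ zeros. We now compute the depth that such a cluster produces. It depends only on the variance
\[
V_n=\frac1{k+1}\sum_{j=n}^{n+k}(x_j-\bar x_n)^2,\qquad\text{where}\quad\bar x_n=\frac1{k+1}\sum_{j=n}^{n+k}x_j.
\]

\subsection{The zero attached to an isolated cluster}

We enlarge the constant $B$ of Lemma~\ref{lem:regular}, if necessary, so that $V_n\le4\eps^2$ implies $x_{n+k}-x_n\le B\eps$.

\begin{lem}\label{lem:cluster}
Let $K$ be sufficiently large and $L\ge K$. Let $I$ be $(k+1)$-regular, of length $\ell=K\eps\le1$. Suppose that $x_n,\dots,x_{n+k}$ lie within $B\eps$ of a point $x\in I$. Then $E_k$ has exactly one zero in the disc $|z-x|\le3B\eps$, and its depth is
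\[
V_n/4+O(\eps^2/K).
\]
\end{lem}

\begin{proof}
The roots of $P$ are exactly $x_n,\dots,x_{n+k}$. Therefore
\[
\frac{P^{(k)}(z)}{(k+1)!}=z-\bar x_n,\qquad
\frac{P^{(k-1)}(z)}{(k+1)!}=\frac12\Big((z-\bar x_n)^2-\frac{V_n}k\Big).
\]
Normalize so that $g(x)=1$. On the disc, $g=1+O(1/K)$ and $g^{(m)}\ll\ell^{-m}$ for $1\le m\le k+1$. Leibniz's rule gives
\[
f^{(m)}(z)=P^{(m)}(z)+O(\eps^{k+1-m}/K),\qquad0\le m\le k+1.
\]
Since $f^{(k)}$ is real on the real axis, it has a real zero $\lambda=\bar x_n+O(\eps/K)$. The case $m=k+1$ shows that $f^{(k)}(z)=(k+1)!\,(z-\lambda)(1+O(1/K))$. As $\eps\le1/K$, formula \eqref{eq:E} becomes
\[
\frac{E_k(z)}{(k+1)!}=(z-\lambda)\big(1+O(1/K)\big)-\frac{\ii k}4\Big((z-\bar x_n)^2-\frac{V_n}k\Big)+O(\eps^2/K).
\]
By Rouch\'e's theorem there is exactly one zero $w$ in the disc, and $w-\lambda\ll\eps^2$. Hence $(w-\bar x_n)^2\ll\eps^2/K^2$. Substituting back gives $w=\lambda-\ii V_n/4+O(\eps^2/K)$.
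\end{proof}

\begin{prop}\label{prop:asymp}
Let $\alpha,\kappa>0$, and suppose that $\overline m_{k+1}(\eps)=o(\eps^{\alpha})$ as $\eps\downarrow0$. Suppose also that the upper and lower limits of
\[
N^{-1}\#\{n:\ T<\gamma_n\le2T,\ V_n\le4\nu\}
\]
as $T\to\infty$ are both asymptotic to $\kappa\nu^{\alpha/2}$ as $\nu\downarrow0$. Then $M_k(\nu)\sim\kappa\nu^{\alpha/2}$.
\end{prop}

\begin{proof}
Fix a large $K$, and put $\eps=\sqrt\nu$ and $\ell=K\eps$. Discard the zeros of $\zeta^{(k)}$ of depth at most $\nu$, and the indices $n$, for which the position or $x_n$ lies in an interval that is not $(k+1)$-regular. By Lemma~\ref{lem:count}, Proposition~\ref{prop:irregular} and \eqref{eq:Wlimit}, their upper density is
\[
\ll_p\sum_{a\ge0}2^{-ap}\,\overline m_{k+1}(2^aK\eps).
\]
For $p>\alpha$ this is $o(\eps^\alpha)$, by dominated convergence.

Each remaining zero of depth at most $\nu$ determines, by Lemma~\ref{lem:regular}, a cluster $x_n,\dots,x_{n+k}$ within $B\eps$ of its position. Lemma~\ref{lem:cluster} shows that the zero is simple and that $V_n\le4\nu(1+O(1/K))$. Two zeros that determine the same cluster lie in a single disc of that lemma, and so they coincide.

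In the other direction, let $C$ be a large constant, and take a remaining index with $V_n\le4\nu(1-C/K)$. Lemma~\ref{lem:cluster} with $x=x_n$ gives a zero of depth at most $\nu$. If two indices gave the same zero, there would be at least $k+2$ zeros of $f$ within $O(\eps)$ of $x_n$, contrary to regularity.

The ends of the range $(T,2T]$ affect only $O(L)$ indices. Hence $M_k(\nu)=(\kappa+O(1/K)+o(1))\nu^{\alpha/2}$ as $\nu\downarrow0$, and we let $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GUE}}\label{sec:proofGUE}

\begin{proof}[Proof of Theorem~\ref{thm:GUE}]
Let $\Delta$ denote the Vandermonde determinant, and put $H_n=\prod_{j<n}j!$. By the Andr\'eief identity, the $n\times n$ sine determinant equals
\[
\frac1{n!}\int_{[0,1]^n}\big|\det(\mathrm e^{2\pi\ii y_iv_j})\big|^2\,\d v.
\]
The integral $\frac1{n!}\int_{[0,1]^n}\Delta(v)^2\,\d v$ is the Hilbert determinant $H_n^4/H_{2n}$. Expanding at $y=0$, we find that the sine determinant is
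\begin{equation}\label{eq:small}
\big(1+O(|y|)\big)\,(2\pi)^{n(n-1)}\frac{H_n^2}{H_{2n}}\,\Delta(y)^2.
\end{equation}

By $\mathrm{GUE}_{k+2}$ and \eqref{eq:small}, the sets of $k+2$ points $x_j$ of diameter $O(\eps)$ have density $O(\eps^{(k+2)^2-1})=o(\eps^d)$. In particular $\overline m_{k+1}(\eps)=o(\eps^d)$. A set of $k+1$ non-consecutive indices extends to a set of $k+2$ indices with the same diameter. So, up to an error $o(\nu^{d/2})$, the density required in Proposition~\ref{prop:asymp} is that of all sets of $k+1$ points with variance at most $4\nu$.

Let $n=k+1$. In the variables $y=x/2\pi$, the condition on the variance reads $\sum_i(y_i-\bar y)^2\le\varrho^2$, where $\varrho^2=n\nu/\pi^2$. Modulo translations, $\d y_2\cdots\d y_n$ is $\sqrt n$ times Euclidean measure on the hyperplane $\Pi=\{\sum y_i=0\}$. Mehta's integral \cite{Mehta} states that
\[
\int_{\mathbb R^n}\Delta(y)^2\,\mathrm e^{-|y|^2/2}\,\d y=(2\pi)^{n/2}H_{n+1}.
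\]
Since $\Delta^2$ is translation invariant and $n(n-1)+\dim\Pi=d$, homogeneity gives
\[
\int_{y\in\Pi,\ |y|\le\varrho}\Delta(y)^2\,\d y=(2\pi)^{(n-1)/2}H_{n+1}\frac{(\varrho^2/2)^{d/2}}{\Gamma(1+d/2)}.
\]
By $\mathrm{GUE}_{k+1}$, the density of the unordered sets in question is therefore asymptotic to
\[
\frac{\sqrt n}{n!}\,(2\pi)^{n(n-1)+(n-1)/2}\,\frac{H_n^2H_{n+1}}{H_{2n}\,\Gamma(1+d/2)}\Big(\frac{n\nu}{2\pi^2}\Big)^{d/2}=c_k\nu^{d/2}.
\]
Proposition~\ref{prop:asymp} completes the proof.
\end{proof}

\section{Consequences of pair correlation}\label{sec:PCC}

In this section $k=1$, so that $u_n=x_n$, and we assume $\mathrm{GUE}_2$. All indices have ordinates in $(T,2T]$, and densities are taken relative to $N$. The pairs $i<j$ with $x_j-x_i\le\delta$ have density
\[
R(\delta)=\int_0^{\delta/2\pi}\Big(1-\frac{\sin^2\pi y}{(\pi y)^2}\Big)\d y.
\]
We have $R(\delta)\le\delta^3/(72\pi)$ for all $\delta$, and $R(\delta)\sim\delta^3/(72\pi)$ as $\delta\downarrow0$. In particular $R(4\sqrt\nu)\sim c_1\nu^{3/2}$.

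\subsection{Preliminary estimates}

We first show that few close pairs are separated by many other zeros.

\begin{lem}\label{lem:cells}
Let $\delta>0$, and let $K$ be a positive integer. The pairs with $x_j-x_i\le\delta$ and $j-i\ge4K$ have upper density at most $16K^{-2}\delta^3/(72\pi)$.
\end{lem}

\begin{proof}
Partition the line into half-open cells of length $\delta$. Call a cell heavy if the number $n$ of points in it is at least $2K$. Each pair in question lies in the union of two adjacent cells, the fuller of which is heavy. So there are at most $4\sum n^2$ such pairs, where the sum is over the heavy cells.

Cut a heavy cell into $K$ equal parts. By the Cauchy--Schwarz inequality, it contains at least $n^2/(2K)-n/2\ge n^2/(4K)$ pairs at distance at most $\delta/K$. The upper density is therefore at most $16K\,R(\delta/K)$.
\end{proof}

The next lemma says that a pair of non-adjacent zeros has a strictly greater effect on the quantities $S_n$ than an isolated pair at the same distance. Since $3(4+\sqrt3)/16>1$, we can fix $q\in(1,3/2)$ such that
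\[
\Lambda:=\frac q8\,(4+\sqrt3)^{2q-2}>1.
\]

\begin{lem}\label{lem:convex}
Let $\phi$ be a positive function on $(0,\infty)$ such that $\phi(S)/S^q$ is nondecreasing. Let $\mathcal N$ be a finite set of indices with $S_n<\infty$. Then
\[
\sum_{n\in\mathcal N}\phi(S_n)\ge\sum_{i\in\mathcal N}\phi\Big(\frac8{(x_{i+1}-x_i)^2}\Big)
+\Lambda\sum_{\substack{j\ge i+2\\ i,\,j-1\in\mathcal N}}\phi\Big(\frac8{(x_j-x_i)^2}\Big).
\]
\end{lem}

\begin{proof}
Let $\sigma_n=(\lambda_n-x_n)^{-2}+(\lambda_n-x_{n+1})^{-2}$, so that $\sigma_n\ge8(x_{n+1}-x_n)^{-2}$. By Bernoulli's inequality,
\begin{equation}\label{eq:bern}
\phi(S_n)\ge\phi(\sigma_n)\Big(\frac{S_n}{\sigma_n}\Big)^q\ge\phi(\sigma_n)+\sum_{m\ne n,n+1}\frac{q\,\phi(\sigma_n)}{\sigma_n(\lambda_n-x_m)^2}.
\end{equation}
The terms $\phi(\sigma_n)$ account for the first sum in the lemma. To a pair with $j\ge i+2$ we assign the terms $(n,m)=(i,j)$ and $(n,m)=(j-1,i)$ of \eqref{eq:bern}. No term is assigned twice.

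Put $D=x_j-x_i$, $\alpha=(\lambda_i-x_i)/D$, $\alpha'=(x_{i+1}-\lambda_i)/D$ and $h=\alpha+\alpha'\le1$. Let $\theta=2q-2\in(0,1)$. Since $\sigma_i\ge8/D^2$, the term $(i,j)$ is at least
\[
\phi\Big(\frac8{D^2}\Big)\,\frac q8\,X^{\theta}\,Y,\qquad\text{where}\quad X=\Big(\frac{\alpha^{-2}+\alpha'^{-2}}8\Big)^{1/2},\quad Y=\frac1{(1-\alpha)^2}.
\]
As $Y\ge1$, we have $X^\theta Y\ge(XY)^\theta$. The Cauchy--Schwarz inequality, used twice, gives
\[
XY\ge\frac14\Big(\frac1\alpha+\frac1{\alpha'}\Big)(1+2\alpha)
=\frac14\Big(\frac1\alpha+\frac{1+2h}{\alpha'}\Big)
\ge\frac{(1+\sqrt{1+2h})^2}{4h}\ge\frac1h+\frac{\sqrt3}2.
\]
In the last step we used $\sqrt{1+2h}\ge1+(\sqrt3-1)h$ for $0\le h\le1$.

The term $(j-1,i)$ satisfies the same bound with $h'=(x_j-x_{j-1})/D$ in place of $h$. Now $h+h'\le1$, so $1/h+1/h'\ge4$. Since $t\mapsto t^\theta$ is subadditive, the two terms add up to at least $\Lambda\,\phi(8/D^2)$.
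\end{proof}

\subsection{Proof of Theorem~\ref{thm:PCC}}

\begin{proof}[Proof of Theorem~\ref{thm:PCC}]
\emph{The order of magnitude.} Clearly $m_1(\eps)\le R(\eps)\ll\eps^3$. Lemma~\ref{lem:cells} with $K=8$ gives
\[
32\,m_1(\eps)\ge R(\eps)-\frac{\eps^3}{288\pi}\gg\eps^3
\]
for small $\eps$. By \eqref{eq:lower} and \eqref{eq:two}, it follows that $M_1(\nu)\asymp\nu^{3/2}$.

\smallskip
\emph{Sufficiency of the condition on triples.} Suppose that $\overline m_2(\eps)=o(\eps^3)$. The pairs at distance at most $\eps$ with $2\le j-i<4K$ have upper density at most $4K\,\overline m_2(\eps)$. Since $K$ is arbitrary, Lemma~\ref{lem:cells} shows that $m_1(\eps)\sim R(\eps)$. The condition $V_n\le4\nu$ means that $x_{n+1}-x_n\le4\sqrt\nu$. So Proposition~\ref{prop:asymp} gives $M_1(\nu)\sim c_1\nu^{3/2}$.

\smallskip
\emph{The lower bound and necessity.} Let $\bar c=\limsup_{\nu\downarrow0}\nu^{-3/2}\,\overline M_1(\nu)$, which is finite. Both remaining assertions follow from the inequality
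\begin{equation}\label{eq:defect}
\bar c\ge c_1+\frac{\Lambda-1}{J}\,\limsup_{\nu\downarrow0}\frac{\overline m_2(4\sqrt\nu)}{\nu^{3/2}},
\end{equation}
where $J$ is the positive constant defined below.

Put $\psi(u)=\min\{(\nu/u)^q,(\nu/u)^2\}$ and $\phi(S)=\psi(1/2S)$. Then $\phi$ is admissible in Lemma~\ref{lem:convex}, and $\phi(8/D^2)=\psi(D^2/16)$. Because $q<3/2<2$,
\[
\int_0^\infty u^{3/2}\,|\psi'(u)|\,\d u=J\nu^{3/2},
\]
with $J$ finite and independent of $\nu$.

By Lemma~\ref{lem:construct}, for small $u$ the indices with $1/(2S_n)\le u$ have upper density at most
\[
\overline M_1\big(u+O(u^{3/2})\big)\le(\bar c+o(1))\,u^{3/2}.
\]
For all $u>0$ this upper density is $O(u^{3/2})$. Take a large $A$, and let $\mathcal N=\{n:S_n\le A\}$. Writing $\psi(v)=\int_v^\infty|\psi'|$ and using dominated convergence, we obtain
\begin{equation}\label{eq:LHS}
\limsup_{T\to\infty}\frac1N\sum_{n\in\mathcal N}\phi(S_n)\le(\bar c+o(1))\,J\nu^{3/2},
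\end{equation}
where $o(1)\to0$ as $\nu\downarrow0$, uniformly in $A$.

On the right side of Lemma~\ref{lem:convex}, keep only the pairs with $j-i<4K$ and $x_j-x_i>\eta$, where $\eta>0$. The weights of these pairs are bounded, and the indices outside $\mathcal N$ have upper density $O(A^{-3/2})$. On letting $A\to\infty$ we may therefore drop the conditions involving $\mathcal N$.

By Lemma~\ref{lem:cells}, the retained pairs with $(x_j-x_i)^2/16\le u$ have lower density at least $R(4\sqrt u)-R(\eta)-O(u^{3/2}/K^2)$. We count each of them with weight $\psi((x_j-x_i)^2/16)$. The pairs with $j=i+2$ and $\eta<x_j-x_i\le4\sqrt\nu$ carry an additional weight of at least $\Lambda-1$. By Fatou's lemma, the right side of \eqref{eq:LHS} is at least
\[
\int_0^\infty\Big(R(4\sqrt u)-R(\eta)-O\big(u^{3/2}/K^2\big)\Big)_+|\psi'(u)|\,\d u
+(\Lambda-1)\big(\overline m_2(4\sqrt\nu)-R(\eta)\big).
\]
Let $\eta\downarrow0$ and $K\to\infty$. Since $\int_0^\infty R(4\sqrt u)\,|\psi'(u)|\,\d u=(c_1+o(1))J\nu^{3/2}$, we arrive at
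\[
(\bar c-c_1+o(1))\,J\nu^{3/2}\ge(\Lambda-1)\,\overline m_2(4\sqrt\nu).
\]
This proves \eqref{eq:defect}, and with it the theorem.
\end{proof}

\end{document}
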